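\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\title{The Codegree Barrier $8/9$ for Decompositions into Tetrahedra and their Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting the edges of a complete $3$-uniform hypergraph into tetrahedra gives a Steiner quadruple system. The first hypergraph case of Nash-Williams' problem asks which minimum codegree forces a large divisible $3$-graph on $n$ vertices to have a tetrahedron decomposition.

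We find a parity obstruction, coming from the affine plane of order three, which shows that the threshold is at least $8/9$. We also show that the threshold is at most the larger of $11/12$ and its fractional counterpart, and that the latter is at most $38/39$. For a wide class of blow-ups of the tetrahedron, we prove that $8/9$ is exactly where divisibility obstructions disappear. In particular, the decomposition threshold of the complete $4$-partite $3$-graph with classes of sizes $1,1,3,m$ equals $8/9$ for every $m\ge5$ coprime to $6$.
\end{abstract}

\section{Introduction}

Let $F$ and $G$ be $3$-uniform hypergraphs, or \emph{$3$-graphs}. An \emph{$F$-decomposition} of $G$ is a partition of its edges into copies of $F$. The \emph{degree} of a set of vertices is the number of edges containing it. For $i\in\{0,1,2\}$, let $\gcd_i(F)$ be the greatest common divisor of the degrees of the $i$-sets in $F$. An $F$-decomposition can only exist if $G$ is \emph{$F$-divisible}, meaning that $\gcd_i(F)$ divides the degree of every $i$-set in $G$, for each $i$.

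The basic example is the \emph{tetrahedron} $K_4^3$. Hanani~\cite{Hanani} proved in 1960 that every $K_4^3$-divisible complete $3$-graph has a $K_4^3$-decomposition. For large complete hypergraphs, Keevash~\cite{Keevash} extended this to all cliques, and Glock, K\"uhn, Lo, and Osthus~\cite{GKLO} to all $F$.

It is natural to ask how far from complete $G$ may be. Write $\delta_2(G)$ and $\Delta_2(G)$ for the least and the greatest degree of a pair. The \emph{decomposition threshold} $\delta_F$ is the infimum of all $\delta$ such that, for large $n$, every $F$-divisible $3$-graph $G$ on $n$ vertices with $\delta_2(G)\ge\delta n$ has an $F$-decomposition. For triangles in graphs, Nash-Williams conjectured in 1970 that the corresponding threshold is $3/4$. Delcourt and Postle proved the bound $0.82733$ in~\cite{DP21}, and recently the full conjecture in~\cite{DP26}. For larger graph cliques the expected answer turned out to be wrong~\cite{DHLP}. We refer to the survey~\cite{GKO} for the problem in hypergraphs.

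\subsection{The Role of Fractional Decompositions}

Given non-negative weights on the copies of $F$ in $G$, the \emph{load} of an edge is the total weight of the copies containing it. The weights form a \emph{fractional $F$-decomposition} if every load is $1$. We define $\delta_F^*$ like $\delta_F$, but for fractional decompositions and without assuming divisibility.

For graphs, Barber, K\"uhn, Lo, and Osthus~\cite{BKLO} proved that $\delta_{K_3}\le\max\{\delta^*_{K_3},3/4\}$. Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO} extended this to larger cliques and to general graphs. The constant $3/4$ is optimal, so the asymptotic problem for triangles became a purely fractional one.

Much less is known for $3$-graphs. Piga and Sanhueza-Matamala~\cite{PS} showed that long tight cycles have threshold $2/3$. For the tetrahedron, the best lower bound we know of is $3/4$, which comes from making the link of one vertex extremal for triangles. It is shown in~\cite{GKLO} that $\delta_{K_4^3}<1$, by a very small margin. The works~\cite{BKLMO,DLP,HP} concern the dependence of such bounds on the order of the clique.

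\subsection{Main Results}

Our first theorem shows that tetrahedra need far more than $3/4$.

\begin{theorem}\label{thm:tet}
$\displaystyle \frac89\le\delta_{K_4^3}\le\max\Big\{\delta^*_{K_4^3},\frac{11}{12}\Big\}\le\frac{38}{39}$.
\end{theorem}

We do not determine $\delta_{K_4^3}$ exactly. We do show that $8/9$ is the right constant for many blow-ups of the tetrahedron. Let $K(a_1,a_2,a_3,a_4)$ have four vertex classes of sizes $a_1,\dots,a_4$, and as edges all triples meeting three different classes. It has $w_i:=a_1a_2a_3a_4/a_i$ edges avoiding the $i$th class. We call it \emph{primitive} if every $a_i$ is odd and
$$\gcd\{w_i-w_j: 1\le i<j\le4\}=2.$$
Examples are $K(1,1,1,3)$ and $K(1,3,5,7)$. For these $3$-graphs we obtain an analogue of the theorem of~\cite{BKLO} with the optimal constant.

\begin{theorem}\label{thm:prim}
If $F$ is primitive, then $\frac89\le\delta_F\le\max\{\delta^*_F,\frac89\}$.
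\end{theorem}

For an infinite family we can also handle the fractional side.

\begin{theorem}\label{thm:exact}
If $m\ge5$ is coprime to $6$, then $\delta_{K(1,1,3,m)}=\frac89$.
\end{theorem}

To our knowledge, these are the first exact decomposition thresholds for $3$-graphs that contain a tetrahedron.

\section{Overview of the Proof}

\subsection{Overview}

Call a $3$-graph \emph{even} if every pair has even degree. For a triple $T$ and a vertex $w\notin T$, the \emph{cone} $C_w(T)$ consists of the three triples formed by $w$ and a pair in $T$. The union of two different cones over $T$ is a \emph{bipyramid} with \emph{base} $T$. The base is not one of its edges. A bipyramid is even, has six edges, and covers nine pairs.

The number nine drives both bounds. If $\delta_2(G)>8n/9$, then any nine pairs have a common neighbour, so every bipyramid in $G$ is a sum of tetrahedra modulo $2$. It follows that the same holds for every even subgraph. For primitive $F$ we upgrade this to an integer combination of copies of $F$. In the other direction, we blow up the affine plane of order three and delete the triples along its lines. The result has codegree about $8n/9$, yet some bipyramids over deleted triples are not sums of tetrahedra. For the tetrahedron itself, our integer combinations need common neighbours of the twelve pairs of an octahedron. This accounts for $11/12$.

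We turn integer combinations into absorbers by splitting copies and then cancelling them in pairs. This scheme goes back to Keevash's clique exchange~\cite{Keevash}, and we follow the boosters and hinges of Delcourt, Kelly, and Postle~\cite{DKP}. Here the scheme must be carried out with at most nine constraints on each new vertex, although $F$ may have arbitrarily large degrees. We achieve this by also allowing vertices to be cloned.

To finish we use the omni-absorbers and fake edges of Delcourt and Postle~\cite{DP24}. Henderson and Postle~\cite{HP} applied these to cliques under a codegree condition.

\subsection{Outline of Paper}

Section~\ref{sec:lower} gives the construction and deduces the main theorems from three later results. In Section~\ref{sec:signed} we find integer combinations, and in Section~\ref{sec:abs} we convert them into absorbers. Section~\ref{sec:red} proves the reduction to the fractional problem, and Section~\ref{sec:frac} treats that problem. Section~\ref{sec:further} discusses what remains open.

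\section{The Parity Barrier and Proof of the Main Theorems}\label{sec:lower}

From now on $F$ is either primitive or the tetrahedron, and $f:=v(F)$. We set
$$k:=9\ \text{ if $F$ is primitive},\qquad k:=12\ \text{ if }F=K_4^3.$$
We identify a $3$-graph with the formal sum of its edges, and a $4$-set with the sum of its four triples. An even $3$-graph has an even number of edges, as its pair degrees sum to three times that number.

\subsection{Divisibility}

The tetrahedron has $\gcd_1=3$ and $\gcd_2=2$.

\begin{proposition}\label{prop:gcd}
Let $F$ be primitive. Over distinct indices $i,j,l$, the numbers $a_i-a_j$ have greatest common divisor $2$, and so do the numbers $a_l(a_i-a_j)$. Moreover $\gcd_2(F)=2$ and $\gcd_1(F)=1$. Thus $G$ is $F$-divisible if and only if it is even and $e(F)$ divides $e(G)$.
\end{proposition}

\begin{proof}
The numbers $a_i-a_j$ and $a_l(a_i-a_j)$ are even and divide $w_j-w_i$. This proves the first assertion. The non-zero pair degrees are the even numbers $a_i+a_l$. Their differences include all $a_i-a_j$, so $\gcd_2(F)=2$.

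Let $s=\sum_i a_i$ and $q=\sum_{i<j}a_ia_j$. A vertex of the $i$th class has degree $d_i=q-a_i(s-a_i)$, which is odd. Suppose an odd prime $p$ divides every $d_i$. Since $\sum_i d_i=2q$, each $a_i$ is congruent to $0$ or $s$ modulo $p$. If $p$ divides exactly one $a_i$, say $a_1$, then $d_2\equiv a_3a_4\not\equiv0$, a contradiction. Otherwise all $w_i$ are congruent modulo $p$, contrary to primitivity.
\end{proof}

\subsection{The Construction}

A \emph{triangle} in $\FF_3^2$ is a set of three non-collinear points, and a \emph{reflection} is a map $z\mapsto c-z$. No reflection maps a triangle to itself, since one of its points would be the midpoint of the other two. Hence $T\mapsto-T$ pairs up the translation classes of triangles. Give one class in each pair the value $1$ and the other the value $0$. This defines a function $\chi$ from triangles to $\FF_2$ with
\begin{equation}\label{eq:refl}
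\chi(T)+\chi(c-T)=1\qquad\text{for every triangle $T$ and every }c\in\FF_3^2.
\end{equation}
We set $\chi=0$ on triples with a repeated point.

\begin{theorem}\label{thm:lower}
For infinitely many $n$, there is an $F$-divisible $3$-graph $G$ on $n$ vertices with $\delta_2(G)\ge 8n/9-8$ and no $F$-decomposition.
\end{theorem}

\begin{proof}
Let $t\equiv2\pmod6$ be large and $n=9t$. Replace every point of $\FF_3^2$ by a part of $t$ vertices. Let $G_0$ consist of all triples except those whose vertices lie over the three points of a line. Then $\chi$ is defined on the edges of $G_0$, and we extend it additively.

\begin{claim}
Every copy $B$ of $F$ in $G_0$ has $\chi(B)=0$.
\end{claim}

\begin{proof}
The class sizes are odd, so $B$ is the sum modulo $2$ of its transversal tetrahedra. It is therefore enough to consider a tetrahedron. If two of its vertices lie in one part, then two faces have value $0$ and the other two have equal values.

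Otherwise its vertices lie over four points with no three collinear. The fourth is an affine combination of the other three with non-zero coefficients, and in $\FF_3$ these must be $1,1,-1$. So we may name the points $x,y,z,w$ with $x+y=z+w$. The reflection with $c=x+y$ exchanges $xyz$ with $xyw$, and $xzw$ with $yzw$. By~\eqref{eq:refl} the four values sum to $0$.
\end{proof}

The pair degrees of $G_0$ are $8t-2$ and $9t-2$, which are even. Every vertex has degree $\binom{9t-1}2-4t^2\equiv0\pmod3$. Also $\chi(G_0)=0$, because each triangle contributes $t^3$ edges.

Take a line $\ell$ and a point $p\notin\ell$. Let $p'$ be the image of $p$ under a reflection that preserves $\ell$. Three applications of~\eqref{eq:refl} give $\chi(C_p(\ell))+\chi(C_{p'}(\ell))=1$. Fix a triple $T$ lying over $\ell$. Let $D\subseteq G_0$ be the union of six cones over $T$, three with apex over $p$ and three with apex over $p'$. Then $\chi(D)=1$. Moreover $D$ has $18$ edges, its non-zero pair degrees are $2$ and $6$, and its vertex degrees are $3$ and $12$.

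Delete $D$ from $G_0$. The number of remaining edges is even. We make it divisible by $e(F)$ by deleting at most $e(F)$ tetrahedra and at most one further copy of $D$, all vertex-disjoint and inside one part that avoids $D$. These last deletions do not affect $\chi$. The resulting $G$ is $F$-divisible, $\delta_2(G)\ge8t-8$, and $\chi(G)=1$. By the claim, it has no $F$-decomposition.
\end{proof}

\subsection{The Reduction}

Let $\delta_F^\circ$ be the infimum of all $\delta$ with the following property. For every $\eta>0$ and all large $n$, every $n$-vertex $G$ with $\delta_2(G)\ge\delta n$ has a weighting of its copies of $F$ with all loads in $[1-\eta,1]$. Clearly $\delta^\circ_F\le\delta_F^*$. Our main technical result is the following.

\begin{theorem}\label{thm:red}
$\delta_F\le\max\{\delta_F^\circ,\,1-1/k\}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:tet}, \ref{thm:prim} and~\ref{thm:exact}]
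Theorems~\ref{thm:lower} and~\ref{thm:red} give Theorem~\ref{thm:prim} and the first two inequalities of Theorem~\ref{thm:tet}. The third follows from Proposition~\ref{prop:tet}. For $K(1,1,3,m)$ the numbers $w_i$ are $3m,3m,m,3$. Their differences have greatest common divisor $\gcd(2m,m-3)=\gcd(6,m-3)=2$. So this $3$-graph is primitive, and Proposition~\ref{prop:blow} completes the proof of Theorem~\ref{thm:exact}.
\end{proof}

\section{Signed Decompositions}\label{sec:signed}

\subsection{Constructible $3$-Graphs and Frames}

Let $L$ be a $3$-graph. We call its vertices \emph{roots}, and call all vertices added later \emph{free}.

\begin{definition}
A $3$-graph $J$ is \emph{constructible from $L$} if it arises from $L$ by finitely many operations of the following two kinds.
\begin{itemize}
\item \emph{Extension:} add a vertex $w$ and \emph{join} it to at most $k$ pairs $P$ of existing vertices, that is, add the edges $P\cup\{w\}$.
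\item \emph{Cloning:} choose a free vertex $w$, and add a vertex joined to all pairs that currently form an edge with $w$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
Let $J$ be constructible from $L$ with $r$ free vertices, and let $\varepsilon>0$. There is $c>0$ such that the following holds for large $n$. If $G$ has $n$ vertices and $\delta_2(G)\ge(1-1/k+\varepsilon)n$, then every injection $V(L)\to V(G)$ has at least $cn^r$ injective extensions to $V(J)$ that map $J\setminus L$ into $G$.
\end{lemma}

\begin{proof}
We use induction on the operations. Any $k$ pairs have at least $\varepsilon n$ common neighbours, which handles an extension. Suppose that we have $N\ge cn^r$ embeddings and clone $w$. Group them by their restriction to the other vertices. There are at most $n^{r-1}$ groups, of sizes $t_i$ say. By the Cauchy--Schwarz inequality, the new $3$-graph has $\sum t_i(t_i-1)\ge N^2/n^{r-1}-N\ge c^2n^{r+1}/2$ embeddings.
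\end{proof}

In this section and the next we work in a $3$-graph $J$ constructible from $L$, which we enlarge whenever needed.

A \emph{frame} consists of four disjoint vertex classes, each containing a free vertex, such that all triples meeting three classes are edges of $J$. By cloning, we can add arbitrarily many new vertices to every class of a frame. A copy of $F$ \emph{lies in} a frame if its four classes are subsets of the four classes of the frame, in any order. Such a copy is \emph{framed}. A subgraph or frame is \emph{light} if it has at most two roots.

\begin{proposition}\label{prop:frame}
Every tetrahedron of $J$ with a free vertex can be extended to a frame by adding new vertices.
\end{proposition}

\begin{proof}
Let the tetrahedron be $xyzw$ with $w$ free. Add $x',y',z'$ in turn so as to form the frame $(\{x,x'\},\{y,y'\},\{z,z'\},\{w\})$. They must be joined to $3$, $5$ and $8$ pairs respectively.
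\end{proof}

\begin{lemma}\label{lem:signed}
Let $L$ be $F$-divisible. In some $J$ constructible from $L$, we can write $L=\sum_i\pm B_i$, where the $B_i$ are framed copies of $F$ and every triple of roots is an edge of at most one $B_i$.
\end{lemma}

The proof occupies the rest of this section. We may assume that $L$ has an edge. Extend each $e\in L$ to a tetrahedron, then to a frame, and then to a framed copy $B_e$ of $F$ whose vertices outside $e$ are new. Put
$$L':=\sum_{e\in L}B_e-L.$$
This is an $F$-divisible $3$-graph in which every edge has a free vertex. Write $\equiv$ for congruence modulo the group generated by the light framed copies of $F$ in $J$. Enlarging $J$ preserves congruences, and a light copy contains no triple of roots. So it suffices to arrange that $L'\equiv0$.

\subsection{The Primitive Case}

\begin{lemma}\label{lem:mod2}
After extensions using at most nine pairs each, $L'$ is a sum of light tetrahedra modulo $2$.
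\end{lemma}

\begin{proof}
Add an isolated vertex $v$. For every pair $xy$ covered by $L'$, add a cone $C_{xy}$ over $vxy$ with a new apex. For each $e=xyz\in L'$, add a vertex $u$ joined to the six pairs in $\{v,x,y,z\}$. Then $e\cup\{u\}$ is a light tetrahedron.

For each pair $xy\subset e$, add a vertex joined to the nine pairs of the bipyramid $C_{xy}+C_u(vxy)$. This creates six light tetrahedra whose sum modulo $2$ is that bipyramid. Modulo $2$, the three cones $C_u(vxy)$ add up to $C_u(e)$. So the nineteen tetrahedra belonging to $e$ add up to $e+C_{xy}+C_{xz}+C_{yz}$. Now sum over $e$. As $L'$ is even, each $C_{xy}$ appears an even number of times.
\end{proof}

The next lemma is where primitivity is used.

\begin{lemma}\label{lem:local}
Let $F$ be primitive, and let $K$ be a light tetrahedron. After enlarging $J$, all faces $e,e'$ of $K$ satisfy
$$2e\equiv2e'\qquad\text{and}\qquad K\equiv(4-e(F))\,e.$$
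\end{lemma}

\begin{proof}
Extend $K$ to a light frame $(X_1,\dots,X_4)$ with all classes larger than $f$. Let $\varphi$ send a triple to its congruence class. Then $\varphi$ sums to zero on every copy of $F$ lying in the frame.

We use the following observation for $j=2$ and $j=3$. Let $\psi$ map the edges of a complete $(j+1)$-partite $j$-graph to an abelian group. The \emph{type} of an edge is the class it avoids. Suppose that $2\psi$ is constant on each type, and that $\psi$ has the same sum on all transversal $(j+1)$-cliques. Fix one such clique, and let $\psi_0$ agree with $\psi$ on it and be constant on each type. Then
\begin{equation}\label{eq:box}
\text{$\psi$ and $\psi_0$ have the same sum on every induced subgraph with odd classes.}
\end{equation}
Indeed, $\psi-\psi_0$ is killed by $2$ and sums to zero on every transversal clique, while each edge of the subgraph lies in an odd number of its transversal cliques.

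Fix distinct $x,x'\in X_1$. For pairs $P$ meeting two of $X_2,X_3,X_4$, put $\psi(P)=\varphi(P\cup\{x\})-\varphi(P\cup\{x'\})$. Let $(b,c,d)$ stand for the sizes of any three different classes of $F$, in any order. By comparing two copies of $F$ that differ only in $x$ and $x'$, we see that
\begin{equation}\label{eq:link}
\text{$\psi$ sums to zero on any subsets of $X_2,X_3,X_4$ of sizes $b,c,d$.}
\end{equation}

Next fix distinct $y,y'\in X_2$, and put $\theta(z)=\psi(yz)-\psi(y'z)$. By~\eqref{eq:link}, $\theta$ sums to zero on any $c$ vertices of $X_3$ together with any $d$ vertices of $X_4$. So it takes constant values $\theta_3$ on $X_3$ and $\theta_4$ on $X_4$, and $c\theta_3+d\theta_4=0$. Varying $c$ or $d$ and using Proposition~\ref{prop:gcd}, we get $2\theta_3=2\theta_4=0$, and hence $\theta_3+\theta_4=0$. The same applies with $X_3$ or $X_4$ in place of $X_2$. Thus $\psi$ satisfies the hypotheses of~\eqref{eq:box}, and for all $y\in X_2$, $z\in X_3$, $w\in X_4$,
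\begin{equation}\label{eq:tri}
bc\,\psi(yz)+bd\,\psi(yw)+cd\,\psi(zw)=0.
\end{equation}

Exchanging $b$ and $c$ gives $d(b-c)(\psi(yw)-\psi(zw))=0$. By Proposition~\ref{prop:gcd} and symmetry, $2\psi$ is constant. Doubling~\eqref{eq:tri} shows that this constant is killed by every vertex degree $bc+bd+cd$ of $F$, so it is zero. Now~\eqref{eq:tri} says that $\psi$ sums to zero on each transversal triangle.

In other words, replacing $x$ by $x'$ changes neither $2\varphi$ nor the sum of $\varphi$ on a tetrahedron. The same holds in all four classes, so~\eqref{eq:box} applies to $\varphi$. It yields $\sum_i w_i\varphi(e_i)=0$ for every ordering $e_1,\dots,e_4$ of the faces of $K$. Exchanging two faces and using primitivity gives $2\varphi(e)=2\varphi(e')$. Finally,
$$\varphi(K)=-\sum_i(w_i-1)\varphi(e_i)=(4-e(F))\varphi(e),$$
because each $w_i-1$ is even.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signed} for primitive $F$]
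Let $e=xyz$ and $e'=x'y'z'$ be edges of $J$, each with a free vertex. Add three vertices:
\begin{itemize}
\item $u_1$, joined to the pairs in $xyz$ and in $x'y'z'$;
\item $u_2$, joined to the pairs in $yzu_1$ and in $y'z'u_1$;
\item $u_3$, joined to the pairs in $zu_1u_2$ and in $z'u_1u_2$.
\end{itemize}
Both $e$ and $e'$ are now connected to $u_1u_2u_3$ by light tetrahedra in which consecutive ones share a face. Lemma~\ref{lem:local} gives $2e\equiv2e'$. We may therefore assume that $2e$ has the same class $\tau$ for all the finitely many edges $e$ considered below.

Let $h=e(F)/2$. Each light tetrahedron $K$ considered has class $(2-h)\tau$. Since $2K$ has class $4\tau$, we get $2h\tau=0$. Add a complete $3$-graph on five new vertices. Its five tetrahedra cover each of its ten edges twice, so $5(2-h)\tau=10\tau$. Thus $5h\tau=0$, and so $h\tau=0$. In particular $K$ has class $2\tau$.

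By Lemma~\ref{lem:mod2}, we have $L'=\sum_{K\in\cQ}K-2\sum_e n_e\,e$, where $\cQ$ is a family of light tetrahedra, $e$ runs over their faces, and $n_e\in\Z$. The class of $L'$ is therefore
$$\Big(2|\cQ|-\sum_e n_e\Big)\tau=\frac{e(L')}2\,\tau.$$
This is zero, as $e(F)$ divides $e(L')$.
\end{proof}

\subsection{The Tetrahedron}

We use a theorem of Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson}: a $K_4^3$-divisible $3$-graph on at least seven vertices is an integer combination of $4$-subsets of its vertex set.

\begin{proof}[Proof of Lemma~\ref{lem:signed} for $F=K_4^3$]
By Proposition~\ref{prop:frame}, any light tetrahedron can be made congruent to zero. The sixteen transversals of $K(2,2,2,2)$ split by parity into two decompositions. We apply this twice.

First, suppose that $J$ contains cones over $T=xyz$ with distinct free apexes $u$ and $w$. Add $x',y',z'$, joined to $5$, $8$ and $12$ pairs, to form $K(2,2,2,2)$ on the classes $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$, $\{u,w\}$, except that $T$ may be missing. The two transversals containing $T$ have opposite parities, and the other fourteen are light tetrahedra. Hence $C_u(T)\equiv C_w(T)$.

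Second, let $S\subseteq V(L')$ be a $4$-set. Add a partner $s'$ for each $s\in S$, joined to $3$, $5$, $8$ and $12$ pairs, to form $K(2,2,2,2)$, except that triples inside $S$ may be missing. The eleven transversals with at most two vertices in $S$ are light tetrahedra. The other five give $\sum_{s\in S}C_{s'}(S\setminus\{s\})\equiv0$.

Now add a cone $C(T)$ with a new apex over every triple $T\subseteq V(L')$. We have shown that $\sum_{T\subset S}C(T)\equiv0$ for each $S$. Also $T\equiv-C(T)$ when $T\in L'$. As $L'$ has at least eight vertices, we can write $L'=\sum_S c_S S$ with $c_S\in\Z$. Then
$$L'\equiv-\sum_{T\in L'}C(T)=-\sum_S c_S\sum_{T\subset S}C(T)\equiv0,$$
as required.
\end{proof}

\section{Absorbers}\label{sec:abs}

An \emph{absorber} for $L$ is a $3$-graph $A$ with no edge inside $V(L)$ such that both $A$ and $A\cup L$ have $F$-decompositions. Call a signed sum of copies of $F$ \emph{simple} if its positive copies are pairwise edge-disjoint, and so are its negative copies.

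\begin{lemma}\label{lem:hinge}
Let $N,N'$ be framed copies of $F$ whose vertex sets meet exactly in a common edge $e$, and suppose that $e$ has a free vertex. After enlarging $J$, we can write $N-N'$ as a simple signed sum of copies of $F$, each edge of which either lies in $(N\cup N')\setminus\{e\}$ or contains a new vertex.
\end{lemma}

\begin{proof}
We first connect $N$ to $N'$ through frames. Let $e=xyz$ with $z$ free. In a frame for $N$, take new clones $x_1,y_1,u_1$ in the class of $x$, the class of $y$, and the class avoiding $e$. Take $x_2,y_2,u_2$ likewise in a frame for $N'$. Add a vertex $x_3$ joined to the nine pairs
$$yz,\ y_1z,\ y_2z,\ yu_1,\ yu_2,\ y_1u_1,\ y_2u_2,\ zu_1,\ zu_2.$$
Then add $y_3$ joined to the eight pairs
$$xz,\ x_3z,\ xu_1,\ xu_2,\ x_3u_1,\ x_3u_2,\ zu_1,\ zu_2.$$
Write $[ijl]$ for $(\{x,x_i\},\{y,y_j\},\{z\},\{u_l\})$. Then
$$[111],\quad[311],\quad[331],\quad[332],\quad[322],\quad[222]$$
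are frames. Consecutive ones differ in only one class, so their classwise union is also a frame. Clone $z$ and all $x_i,y_j,u_l$ many times. In the six enlarged frames choose copies $N_1,\dots,N_6$ of $F$ through $e$, using disjoint sets of new clones for the other vertices. Put $N_0=N$ and $N_7=N'$. For each $j$, the copies $N_j$ and $N_{j+1}$ lie in a common frame.

By~\cite{GKLO}, every large $F$-divisible complete $3$-graph has an $F$-decomposition. The complete $3$-graph on $[s]$ is $F$-divisible whenever $s-2$ is sufficiently divisible, so we may fix such a decomposition with $s\ge2f$. Let $W$ be the $3$-graph on $[s]\times[4]$ whose edges are the triples with distinct first coordinates and distinct second coordinates. Lift each copy of $F$ in the decomposition to $W$ in $24$ ways, one for each bijection from its classes to $[4]$. An edge of $W$ determines both the copy and the bijection, so the lifts decompose $W$. Permuting the coordinates, we see that any copy of $F$ with distinct first coordinates, and with its classes in the four sets $[s]\times\{i\}$, belongs to some decomposition of $W$.

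For $0\le j\le6$, place a copy $W_j$ of $W$ in the enlarged common frame of $N_j$ and $N_{j+1}$. Do this so that the vertices of $N_j\cup N_{j+1}$ receive distinct first coordinates, and all other vertices are new. Take decompositions $\mathcal D_j\ni N_j$ and $\mathcal D_j'\ni N_{j+1}$ of $W_j$. Then
$$N_j-N_{j+1}=\sum_{B\in\mathcal D_j'\setminus\{N_{j+1}\}}B-\sum_{B\in\mathcal D_j\setminus\{N_j\}}B.$$
The right side is simple and does not use $e$. Add these seven identities. The only edges other than $e$ in more than one $W_j$ are those of $N_1,\dots,N_6$. Such an edge of $N_j$ is used just twice: negatively in identity $j-1$, and positively in identity $j$. So the sum is simple. Each edge it uses lies in $N\cup N'$ or contains a new vertex.
\end{proof}

\begin{theorem}\label{thm:abs}
Every $F$-divisible $3$-graph $L$ has an absorber contained in a $3$-graph constructible from $L$.
\end{theorem}

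\begin{proof}
Write $L=\sum_i\pm B_i$ as in Lemma~\ref{lem:signed}, and call the present vertices and edges \emph{old}. Fix a prime $p\ge f$.

Consider a term $B$, and identify $V(B)$ with a subset of $\FF_p$. Enlarge its frame to contain the blow-up $B(p)$ on $V(B)\times\FF_p$, where $(v,0)=v$ and all other vertices are new. For a polynomial $P$ over $\FF_p$, let $B_P$ be the copy of $F$ on $\{(v,P(v)):v\in V(B)\}$. By interpolation, the polynomials of degree at most two give a decomposition of $B(p)$. So do the monic cubics. Hence
$$B=\sum_{P\text{ monic cubic}}B_P-\sum_{\deg P\le2,\ P\ne0}B_P.$$
Each new edge of $B(p)$ appears on the right once with each sign. Each edge $e$ of $B$ appears once, in the copy given by $\prod_{v\in e}(X-v)$. This copy has no old vertex outside $e$.

Make this substitution for every term, with disjoint sets of new vertices. Edges of $L$ now lie in exactly one copy, and other triples of roots in none. Any other old edge $e$ lies in equally many positive and negative copies, and we pair these up. Each copy belongs to at most one pair, and paired copies meet exactly in $e$.

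Apply Lemma~\ref{lem:hinge} to each pair $(N,N')$, again with disjoint sets of new vertices. As the replacement is simple, it uses each edge of $N\setminus\{e\}$ once positively and never negatively, and the reverse holds for $N'$. So the whole sum is now simple. The union $A$ of its negative copies contains no triple of roots, and its positive copies decompose $A\cup L$.
\end{proof}

\section{Proof of the Reduction}\label{sec:red}

\subsection{Tools}

The first tool is the refined omni-absorber theorem, stated for tetrahedra.

\begin{theorem}[Delcourt and Postle~\cite{DP24}]\label{thm:omni}
There is a constant $C$ such that the following holds. Let $X$ be a $3$-graph on $[n]$ with $\Delta_2(X)\le n/C$. Then there are a $3$-graph $A$ on $[n]$, edge-disjoint from $X$, and a family $\cF$ of tetrahedra in $X\cup A$ such that:
\begin{itemize}
\item $\Delta_2(A)\le C\max\{\Delta_2(X),n^{2/3}\log n\}$;
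\item every edge lies in at most $C$ members of $\cF$;
\item for every $K_4^3$-divisible $L\subseteq X$, some subfamily of $\cF$ decomposes $L\cup A$.
\end{itemize}
\end{theorem}

\begin{theorem}[Ehard, Glock, and Joos~\cite{EGJ}]\label{thm:egj}
Let $r\ge2$, let $\xi=1/(100r^2)$, and let $D$ be large. Let $H$ be an $r$-uniform hypergraph with vertex degrees at most $D$, pair degrees at most $D^{1/2}$, and at most $\exp(D^{\xi^2})$ edges. Take at most $\exp(D^{\xi^2})$ non-negative weight functions $\omega$ on $E(H)$, each with $\omega(E(H))\ge D^{3/2}\max\omega$. Then $H$ has a matching $M$ with $\omega(M)=(1\pm D^{-\xi})\,\omega(E(H))/D$ for all these $\omega$.
\end{theorem}

The next lemma averages over induced subgraphs of bounded order, an idea used for example in~\cite{Lang,DLP}.

\begin{lemma}\label{lem:approx}
Let $\varepsilon,\eta>0$ and let $n$ be large. Every $n$-vertex $G$ with $\delta_2(G)\ge(\delta_F^\circ+\varepsilon)n$ contains edge-disjoint copies of $F$ leaving at most $\eta n$ uncovered edges at each pair.
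\end{lemma}

\begin{proof}
Put $\zeta=\eta/5$ and fix a large $s$. Call an $s$-set $S$ \emph{good} if $\delta_2(G[S])\ge(\delta_F^\circ+\varepsilon/2)s$. By the hypergeometric tail bound, all but an $s^2e^{-\Omega(s)}\le\zeta$ proportion of the $s$-sets containing any given edge are good. On each good set choose a weighting with loads in $[1-\zeta,1]$. Add these weightings and divide by $\binom{n-3}{s-3}$. All loads now lie in $[1-2\zeta,1]$, and every copy has weight $O(n^{3-f})$. So the copies containing two given edges have total weight $O(1/n)$.

Keep each copy independently with probability $\sqrt n$ times its weight. By Chernoff's bound, with high probability each edge lies in between $(1-3\zeta)\sqrt n$ and $D:=(1+\zeta)\sqrt n$ kept copies, and any two edges lie in at most $D^{1/2}$. Let $H$ be the hypergraph on $E(G)$ formed by the kept copies. For a pair $P$ of vertices, let $\omega_P(B)$ be the degree of $P$ in the copy $B$. Then $\omega_P(E(H))\ge(1-3\zeta)\sqrt n\,\deg_G(P)$. Theorem~\ref{thm:egj} gives edge-disjoint copies covering at least $(1-5\zeta)\deg_G(P)$ edges at every pair $P$.
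\end{proof}

All our embeddings are made by the following process. We start with an indexed family of subsets of $[n]$, each of size at least two. A \emph{step} names between $1$ and $M$ of the sets, and offers at least $cn^r$ tuples in $[n]^r$ for some $1\le r\le M$. We choose one tuple and add its entries to each named set. Steps may depend on earlier choices, but no set ever exceeds size $M$.

\begin{lemma}\label{lem:greedy}
For all $M$ and $c,\beta>0$, there is $\alpha>0$ such that the following holds for large $n$. If every pair initially lies in at most $\alpha n$ sets, then the tuples can be chosen so that:
\begin{enumerate}
\item[(i)] their entries are distinct and new to the named sets;
\item[(ii)] no triple that enters a named set in a step was contained in any set before that step;
\item[(iii)] every pair lies in at most $\beta n$ sets at the end.
\end{enumerate}
\end{lemma}

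\begin{proof}
Let $\gamma=\alpha^{1/4}$. There are at most $\alpha n^3$ sets, and each vertex initially lies in at most $\alpha n^2$. Call a vertex \emph{heavy} if it lies in at least $\gamma^2n^2$ sets, and a pair \emph{heavy} if it lies in at least $\gamma n$. We never let a heavy vertex or pair enter a further set. So each vertex always lies in at most $2\gamma^2n^2$ sets, and each pair in at most $2\gamma n$.

It follows that there are at most $M\gamma^2n$ heavy vertices, and at most $2M\gamma n$ heavy pairs at each vertex. Also each pair lies in at most $2M\gamma n$ triples contained in some set. Our rule and conditions (i) and (ii) thus forbid $O_M(\gamma n)$ values for each entry of a tuple, given the earlier entries. For small $\alpha$, fewer than $cn^r$ tuples are forbidden and $2\gamma\le\beta$.
\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
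Let $\delta=\max\{\delta_F^\circ,1-1/k\}$ and $\varepsilon>0$. Choose $p$ small in terms of $\varepsilon$ and $F$, then $\eta$ small in terms of $p$, and then $n$ large. Let $G$ be an $F$-divisible $3$-graph on $[n]$ with $\delta_2(G)\ge(\delta+3\varepsilon)n$.

\medskip\noindent\emph{Step 1: a reserve.}
A copy of $F$ through a given edge can be constructed from that edge. So by Lemma~\ref{lem:count}, each edge of $G$ lies in $\Omega(n^{f-3})$ copies. Let $X$ contain each edge of $G$ independently with probability $p$. With high probability $\Delta_2(X)\le2pn$, and for some $c'=c'(p,\varepsilon,F)>0$,
\begin{equation}\label{eq:res}
\text{each $e\in G$ lies in at least $c'n^{f-3}$ copies of $F$ whose other edges are in $X$.}
\end{equation}
Indeed, for $j\in\{1,2,3\}$ there are $O(n^j)$ triples with $j$ vertices outside $e$, and each affects $O(n^{f-3-j})$ copies. The bounded differences inequality gives failure probability $e^{-\Omega(n)}$. Fix such an $X$.

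\medskip\noindent\emph{Step 2: adjusting divisibility.}
If $F=K_4^3$, let $Z=\emptyset$. If $F$ is primitive, let $Z$ consist of five bipyramids on each of the bases $\{i,i+1,i+2\}$ with $i\le n-2$, and five on $\{1,2,4\}$. We do not require $Z\subseteq G$. Choose the apexes greedily, using no vertex more than twenty times, so that the bipyramids are edge-disjoint from $X$ and from each other. All degrees in $Z$ are bounded.

In the primitive case, every even $L\subseteq X$ becomes $K_4^3$-divisible on adding some of these bipyramids. To see this, note that modulo $3$ the vertex degrees of a bipyramid form the indicator vector of its base. A vector in $\FF_3^n$ orthogonal to all consecutive triples has the form $i\mapsto a+bi$, and the base $\{1,2,4\}$ forces $b=0$. So the bases span all vectors with sum zero, including the degree vector of $L$. Hence at most two bipyramids on each base correct all vertex degrees. If the number of edges is then $2$ modulo $4$, we add three more bipyramids on one base.

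\medskip\noindent\emph{Step 3: the absorbing structure.}
Apply Theorem~\ref{thm:omni} to $X\cup Z$, obtaining $A$ and $\cF$. Call the members of $\cF$ and the bipyramids of $Z$ \emph{blocks}, and list them in any order. Each pair lies in the vertex sets of $O(pn)$ blocks. We embed three kinds of gadgets into $G\setminus X$, in the following order.

\begin{itemize}
\item For each $e\in A\cup Z$ we embed a \emph{fake edge}. Take a new vertex $w$. The fake edge is the union of three cones with new apexes, one over each triple of $C_w(e)$. It differs from $e$ by an integer combination of $4$-sets. It belongs to the blocks that have $e$ as an edge; there are between $1$ and $C+1$ of these. Let $Y_i\subseteq G$ arise from the $i$th block by replacing its edges in $A\cup Z$ with their fake edges.

\item If $F$ is primitive, then for any two consecutive blocks we embed a \emph{counter} belonging to both. It is a vertex-disjoint union of one bipyramid and $e(F)$ tetrahedra. Unions of its components realise every even number of edges modulo $e(F)$.

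\item For each $i$, and each non-empty $F$-divisible subgraph of the union of $Y_i$ and the counters of block $i$, we embed an absorber from Theorem~\ref{thm:abs}. It belongs to block $i$.
\end{itemize}

Each gadget lies in a constructible $3$-graph whose roots are already embedded. The orders of these $3$-graphs, and the number of gadgets of a block, are bounded in terms of $F$ alone. Thus Lemma~\ref{lem:count} supplies a constant $c$ independent of $p$. Apply Lemma~\ref{lem:greedy}, starting from the vertex sets of the blocks, and naming for each gadget the blocks it belongs to. By (ii) the gadgets are edge-disjoint. By (iii) we may assume that their union $U$ has $\Delta_2(U)\le\varepsilon n$.

We claim that \emph{if $L\subseteq X$ and $L\cup U$ is $F$-divisible, then $L\cup U$ has an $F$-decomposition.}

The $3$-graph $A$ is $K_4^3$-divisible, the absorbers are $F$-divisible, and $Z$ and the counters are even. Hence $L$ is even, and it is $K_4^3$-divisible if $F=K_4^3$. By Step 2, some union $Z_0$ of bipyramids of $Z$ makes $L\cup Z_0$ a $K_4^3$-divisible $3$-graph. Let $\cQ\subseteq\cF$ decompose $L\cup Z_0\cup A$. Call a block \emph{active} if it lies in $\cQ$ or is a bipyramid outside $Z_0$. The $3$-graphs $Y_i$ of the active blocks partition the union of $L$ and all fake edges.

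Put $L_i=Y_i$ for active blocks and $L_i=\emptyset$ for the others. If $F=K_4^3$, then every $L_i$ is $F$-divisible. If $F$ is primitive, then every $L_i$ is even, and we go through the blocks in order. At block $i$, split the components of the next counter between $L_i$ and $L_{i+1}$ so that $e(F)$ divides $e(L_i)$. The last block then has this property too, because $e(F)$ divides the total. By Proposition~\ref{prop:gcd}, every $L_i$ is now $F$-divisible.

Decompose each non-empty $L_i$ together with its absorber, and decompose every other absorber alone. This proves the claim.

\medskip\noindent\emph{Step 4: the decomposition.}
The $3$-graph $G\setminus(X\cup U)$ has minimum codegree at least $(\delta+\varepsilon)n$. By Lemma~\ref{lem:approx}, edge-disjoint copies of $F$ cover all of it except for some $R$ with $\Delta_2(R)\le\eta n$. Apply Lemma~\ref{lem:greedy} with the edges of $R$ as the initial sets and the tuples supplied by~\eqref{eq:res}. This covers $R$ by edge-disjoint copies of $F$ whose other edges lie in $X$. What remains is $L\cup U$ for some $L\subseteq X$. It is $F$-divisible, so the claim completes the proof.
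\end{proof}

\section{Weightings}\label{sec:frac}

\subsection{Blow-ups}

\begin{proposition}\label{prop:blow}
If $F=K(1,1,3,m)$ with $m\ge5$, then $\delta_F^\circ\le8/9$.
\end{proposition}

\begin{proof}
Let $G$ have $n$ vertices and $\delta_2(G)\ge8n/9$. Each edge $e$ lies in $t(e)$ tetrahedra, where $2n/3\le t(e)\le n$. We let $e$ ask for load $1/t(e)$ from each of them.

We first show that every $u\in[1,3/2]^4$ is a combination of the $24$ rearrangements of $w=(3m,3m,m,3)$ with all coefficients in $[c,1]$, where $c=c(m)>0$. Consider the share of the total held by the largest one, two and three coordinates. For $u$ these shares are at most $\frac13,\frac35,\frac9{11}$. For $w$ they are at least $\frac{15}{38},\frac{30}{38},\frac{35}{38}$. So, after normalising, $w$ majorises $u$. This remains true if we subtract a small fixed constant from each coordinate of $u$. By Rado's theorem~\cite{Rado}, a vector majorised by another is a convex combination of its rearrangements. The subtracted vector is a positive multiple of the sum of all rearrangements, which gives the lower bound $c$. The upper bound holds as $w_i\ge3$.

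Apply this in each tetrahedron to the four numbers $n/t(e)$. We obtain weights $\mu(x_1,x_2,x_3,x_4)=\Theta(1/n)$ on the ordered tetrahedra of $G$ with the following property. If each ordered tetrahedron gives $w_i\mu$ to its face avoiding $x_i$, then every edge receives exactly $1$. Set $\mu=0$ on all other tuples.

For $\mathbf y=(y_1,y_2,y_3)$ and $\mathbf z=(z_1,\dots,z_m)$, define
$$\mu_1(x_1,x_2,\mathbf y,z)=\frac{\prod_{j}\mu(x_1,x_2,y_j,z)}{\big(\sum_y\mu(x_1,x_2,y,z)\big)^2},\qquad
\mu_2(x_1,x_2,\mathbf y,\mathbf z)=\frac{\prod_{l}\mu_1(x_1,x_2,\mathbf y,z_l)}{\big(\sum_z\mu_1(x_1,x_2,\mathbf y,z)\big)^{m-1}},$$
with $0/0=0$. The support of $\mu_2$ consists of homomorphisms from $F$ to $G$, and its marginal on each $(x_1,x_2,y_j,z_l)$ is $\mu$. So every edge has load $1$, counted with multiplicity.

The first sum runs over the common neighbours of three pairs, and the second over those of at most seven pairs. There are at least $2n/9$ of these. So the non-zero values of $\mu_1$ are $\Theta(n^{-3})$, and those of $\mu_2$ are $\Theta(n^{-m-2})=\Theta(n^{3-f})$. Only $O(n^{f-4})$ non-injective homomorphisms cover a given edge. Discarding them leaves all loads in $[1-O(1/n),1]$.
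\end{proof}

\subsection{The Tetrahedron}

As in~\cite{DP26}, we pass to the dual and separate the negative edges from the others. Our weights depend only on this partition.

\begin{proposition}\label{prop:tet}
$\delta^*_{K_4^3}\le38/39$.
\end{proposition}

\begin{proof}
Let $d<1/39$, let $n$ be large, and let $G$ have $n$ vertices and $\delta_2(G)\ge(1-d)n$. Suppose $y:E(G)\to\mathbb R$ has non-negative sum on each tetrahedron. By Farkas' Lemma, it suffices to show that $\sum_e y(e)\ge0$.

Let $R$ be the set of edges with $y<0$. For a pair $P$, put $r(P)=\deg_R(P)/n$. Put $r(v)=\frac1n\sum_{u\ne v}r(uv)$ and $r=\frac1n\sum_v r(v)$. For each $4$-set $K$, define
$$x(K)=e(R[K])+\sum_{P\subset K,\ |P|=2}(1-r(P))+\sum_{v\in K}r(v).$$
As $R$ contains no tetrahedron, $0\le x(K)\le13$.

Fix an edge $e$. Let $\sigma_2$ be the sum of $r(P)$ over its pairs, and $\sigma_1$ the sum of $r(v)$ over its vertices. Up to $O(1/n)$, the averages of the three terms of $x(K)$ over the $4$-sets $K\supset e$ are
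$$\mathbf 1_R(e)+\sigma_2,\qquad 6-\sigma_2-\sigma_1,\qquad\sigma_1+r.$$
Hence $\sum_{K\supset e}x(K)=(6+r+\mathbf 1_R(e))n+O(1)$.

Let $\ell(e)$ be the same sum restricted to tetrahedra of $G$. This omits at most $3dn$ terms, of total at most $39dn$. Put $\lambda=\big(6+r+\frac{1-39d}2\big)n$. Then $\ell(e)\ge\lambda$ for $e\in R$, and $\ell(e)\le\lambda$ for all other edges. Therefore
$$\lambda\sum_e y(e)\ge\sum_e\ell(e)y(e)=\sum_{K}x(K)\sum_{e\subset K}y(e)\ge0,$$
where $K$ runs over the tetrahedra of $G$.
\end{proof}

\section{Further Directions}\label{sec:further}

The exact threshold for the tetrahedron remains open. Theorems~\ref{thm:prim} and~\ref{thm:exact} suggest that the affine plane is extremal there too.

\begin{conjecture}
$\delta_{K_4^3}=8/9$.
\end{conjecture}

Two things are missing for a proof by this method. The first is Lemma~\ref{lem:signed} for tetrahedra at codegree $8n/9$. Lemma~\ref{lem:mod2} excludes obstructions modulo $2$ above this value, but our argument for other moduli needs $11n/12$. The second is the bound $\delta^*_{K_4^3}\le8/9$. The weighting in Proposition~\ref{prop:tet} ignores the sizes of the dual weights, so a second-order rule like that of~\cite{DP26} may do much better. By Theorem~\ref{thm:tet}, any improvement down to $11/12$ carries over directly to decompositions.

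\end{document}
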